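\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Cl}{Claim}[Thm]
\renewcommand\theCl{\arabic{Cl}}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\MTL{\mathbf{MTL}}
\newcommand\IMTL{\mathbf{IMTL}}
\newcommand\SMTL{\mathbf{SMTL}}
\newcommand\WCMTL{\mathbf{WCMTL}}
\newcommand\PMTL{\mathbf{\Pi MTL}}
\newcommand\UL{\mathbf{UL}}
\newcommand\IUL{\mathbf{IUL}}
\newcommand\luk{\textbf{\textup\L}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\cl[1]{\lceil#1\rceil}
\newcommand\Reg{\mathrm{Reg}}
\newcommand\Def{\mathrm{Def}}
\newcommand\Mark{\mathrm{Mark}}
\let\fii\varphi
\let\ep\varepsilon

\title{The undecidability of admissible rules of monoidal t-norm logic}
\author{Claude}
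\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decision problem for admissible rules in fuzzy logics. For
\L ukasiewicz logic, Je\v r\'abek \cite{ej:lukcxt} proved the problem to be
$\mathrm{PSPACE}$-complete. We show that for $\MTL$, the logic of all
left-continuous t-norms, it is undecidable: it is $\Pi^0_1$-complete, already
for rules in three variables. Admissibility is also undecidable in $\IMTL$,
$\SMTL$, $\WCMTL$, $\PMTL$, and the $n$-potent extensions of $\MTL$, $\IMTL$ and
$\SMTL$ for every $n\ge2$. In the uninorm logics $\UL$ and $\IUL$, even
unifiability is undecidable. None of these logics has a recursively enumerable
basis of admissible rules.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rule is admissible in a logic if every substitution that turns its premises
into theorems does the same to its conclusion. Since the definition quantifies
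over all substitutions, a decision procedure for the logic need not provide one
for its admissible rules. Friedman \cite{fried} asked whether admissibility is
decidable in intuitionistic logic. Rybakov answered affirmatively, and obtained
the same result for many transitive modal logics; see \cite{ryb}. The question
has since become a basic one for nonclassical logics in general.

For the standard transitive logics, admissibility is $\mathrm{coNEXP}$-complete
by Je\v r\'abek \cite{ej:admcomp}. A decidable modal logic with undecidable
admissibility was constructed by Chagrov \cite{chag}. Wolter and Zakharyaschev
\cite{wz} found natural examples among logics with the universal modality, and
Pawlowski \cite{paw} has recently shown that unification, hence also
admissibility, is undecidable in the basic modal logic $\mathbf K$.

The three best-known fuzzy logics all lie on the decidable side. G\"odel logic
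and product logic are structurally complete, meaning that their admissible rules
are derivable (Dzik and Wro\'nski \cite{dw}, Cintula and Metcalfe \cite{cm}).
For \L ukasiewicz logic $\luk$, Je\v r\'abek gave a geometric criterion for
admissibility \cite{ej:lukadm} and an explicit basis \cite{ej:lukbas}, and proved
that the problem is $\mathrm{PSPACE}$-complete \cite{ej:lukcxt}. These logics
extend the monoidal t-norm logic $\MTL$ of Esteva and Godo \cite{eg}, which is
the logic of all left-continuous t-norms by Jenei and Montagna \cite{jm}. Much
less is known about the admissible rules of $\MTL$ and of its extensions without
divisibility, such as $\IMTL$ and $\PMTL$, the counterparts of \L ukasiewicz and
product logic. Their structural completeness is investigated in \cite{cm}, and
Aglian\`o and Ugolini \cite{au} characterize the passively structurally complete
extensions of $\MTL$. As far as we know, the decidability of admissibility has
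remained open.

In this paper we prove that admissibility in $\MTL$ is undecidable, although its
derivable rules are decidable. The same proof gives undecidability for the
involutive, strict, weakly cancellative and cancellative extensions of $\MTL$.
It also settles the hierarchy of logics $\MTL+(x^n\to x^{n+1})$, $n\ge1$:
admissibility is decidable just for $n=1$, which is G\"odel logic. For the
uninorm logics of Metcalfe and Montagna \cite{mm}, we obtain undecidability of
unification.

The reductions in \cite{wz,paw} rely on a rich supply of variable-free formulas,
which no substitution can alter. In $\MTL$ there are only two such formulas up
to equivalence, and unifiability is just classical satisfiability. Our main task
is therefore to find a replacement. We show that if a formula has the same value
as a product and as a residuum in a chain, one can pull the two apart in a larger
chain, and prescribe the distance between them at will. These distances behave
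like parameters that a unifier cannot control. A second ingredient is a formula
whose failure in a chain makes classical case distinctions definable. It lets the
conclusion of a rule force the configuration that we want to pull apart, and it
lets a unifier search for an error in a tiling.

Section~\ref{sec:prelim} introduces the logics and their chains. The two tools
just described are developed in Section~\ref{sec:adm}, together with a simple
admissible rule that illustrates the method. Section~\ref{sec:undec} contains the
undecidability proofs, and Section~\ref{sec:concl} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

Background on fuzzy logics, including the completeness theorems that allow us to
define them semantically, can be found in \cite{hb}.

A \emph{chain} is a linearly ordered commutative monoid $\p{C,\le,\cdot,1}$ with
an operation $\to$ such that $xy\le z$ iff $y\le x\to z$. We write $\land,\lor$
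for minimum and maximum. A chain is \emph{integral} if $1$ is its largest element;
its \emph{coatom}, if there is one, is the largest element below $1$. A chain is
\emph{$n$-potent} if it satisfies $x^n=x^{n+1}$. A \emph{positive formula} is built
from variables using $\cdot,\to,\land,\lor,1$.

A \emph{$\UL$-chain} is a chain with a least element $\bot$, a largest element
$\top$, and a distinguished element $f$. We put $\neg x=x\to f$. An
\emph{$\IUL$-chain} is a $\UL$-chain satisfying $\neg\neg x=x$; in such a chain,
$\neg y\to\neg x=x\to y$ and $x\cdot\neg y=\neg(x\to y)$. An
\emph{$\MTL$-chain} is an integral $\UL$-chain with $f=\bot$, and this element is
then denoted $0$. We consider the following classes of $\MTL$-chains.
\begin{center}
\begin{tabular}{ll}
$\IMTL$ & $\neg\neg x=x$,\\
$\SMTL$ & $xy=0$ implies $x=0$ or $y=0$,\\
$\WCMTL$ & $xy=xz\ne0$ implies $y=z$,\\
$\PMTL$ & the conditions for both $\SMTL$ and $\WCMTL$.
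\end{tabular}
\end{center}
An \emph{$L_n$-chain} is an $n$-potent $L$-chain; $\MTL_n$ is also known as
$\mathbf{C}_{n+1}\MTL$. Each of these classes can be defined within the class of
all chains of its signature by identities, so it is closed under homomorphic
images.

A formula is a \emph{theorem} of the logic $L$ if its value is at least $1$ under
every valuation in every $L$-chain. A \emph{unifier} of $\fii$ is a substitution
$\sigma$ for which $\sigma(\fii)$ is a theorem, and a rule $\fii/\psi$ is
\emph{admissible} if all unifiers of $\fii$ are unifiers of $\psi$. Our lower
bounds only need rules of this form, with one premise and one conclusion. A
\emph{basis} of admissible rules is a set of admissible rules from which all the
others can be derived over $L$. If the theorems of $L$ are decidable,
admissibility is in $\Pi^0_1$. This applies to $\MTL$, $\IMTL$ and $\SMTL$ (see
\cite{hb}), and to $\PMTL$ (Hor\v c\'\i k \cite{hor}).

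A \emph{filter} of an integral chain $C$ is a nonempty upper set $P$ closed under
products. It determines a congruence, and the quotient is a chain in which the
image of $x$ is below or equal to the image of $y$ iff $x\to y\in P$.

We will obtain cancellative chains as follows. Let $\p{G,+,\preceq}$ be a linearly
ordered abelian group, and $S$ a well-ordered cofinal submonoid of its nonnegative
cone. For $g\in G$, let $\cl g$ be the $\preceq$-least $s\in S$ such that
$s\succeq g$. Then $S$ is an integral chain under the \emph{reverse} order, with
\[x\le y\iff x\succeq y,\qquad x\cdot y=x+y,\qquad x\to y=\cl{y-x}.\]
We call such chains \emph{additive}.

\section{Admissible rules of MTL}\label{sec:adm}

To show that $\fii/\psi$ is admissible, we have to convert a chain refuting
$\sigma(\psi)$ into a chain refuting $\sigma(\fii)$, knowing nothing about
$\sigma$. We will do it in two steps, passing first to a quotient, and then to a
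chain that maps onto this quotient.

We start with quotients. An element $c<1$ of an integral chain $C$ is
\emph{prime} if $\{x:x>c\}$ is a filter. We denote the quotient by this filter
$C/c$. A coatom is always prime, and then $C/c=C$. A \emph{tight triple} consists
of elements $p_1>p_2>p_3$ such that $p_1\to p_3$ is the coatom. Consider the
formulas
\[\kappa=(p_1\to p_2)\lor(p_2\to p_3),\qquad
  \pi=\bigl(\kappa\to(p_1\to p_3)\bigr)^2\to\kappa.\]

\begin{Lem}\label{lem:prime}
Let $p_1,p_2,p_3$ be elements of an integral chain. If $\pi<1$, then $\kappa$ is
prime. If the triple is tight, then $\kappa$ and $\pi$ are both equal to the
coatom.
\end{Lem}
\begin{proof}
Let $c$ be the value of $\kappa$, and $t=c\to(p_1\to p_3)$. Assume $\pi<1$, that
is, $t^2>c$; in particular, $c<1$. If $x,y>c$, then $xp_1>p_2$ and $yp_2>p_3$,
hence $xyp_1>p_3$. As $tc\le p_1\to p_3$, this shows
\begin{equation}\label{eq:prime}
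x,y>c\implies xy>tc.
\end{equation}
Let $x,y>c$. Applying \eqref{eq:prime} to $x$ and $t^2$ gives $t(tx)>tc$, so
$tx>c$. Applying it to $tx$ and $y$ gives $t(xy)>tc$, so $xy>c$.

For a tight triple, $p_1\to p_2$ and $p_2\to p_3$ are below $1$ and at least
$p_1\to p_3$. Thus $c$ is the coatom, $t=1$, and $\pi=c$.
\end{proof}

The standard $\mathit{MV}$-algebra has no prime elements, so $\pi$ is a theorem
of $\luk$. The construction below thus has no counterpart in \L ukasiewicz logic.

By a \emph{condition} we mean a classical Boolean combination of inequalities
$\alpha\le\beta$ between positive formulas. Equalities and strict inequalities are
conditions. We translate a condition $\Theta$ to a positive formula $[\Theta]$ by
\begin{align*}
[\alpha\le\beta]&=((\alpha\to\beta)\to\kappa)\to\kappa,&
[\Theta\text{ and }\Theta']&=[\Theta]\land[\Theta'],\\
[\text{not }\Theta]&=[\Theta]\to\kappa,&
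[\Theta\text{ or }\Theta']&=[\Theta]\lor[\Theta'],
\end{align*}
and we put $\Theta^\sharp=\pi\lor[\Theta]$. These formulas will serve much like
Jankov's characteristic formulas \cite{jan}. A valuation in $C$ is tacitly also
regarded as a valuation in any quotient of $C$.

\begin{Lem}\label{lem:cond}
Let $\Theta$ be a condition, $e$ a valuation in an integral chain $C$, and
$c=e(\kappa)$.
\begin{enumerate}
\item If $c$ is prime, then $e([\Theta])=1$ when $\Theta$ holds in $C/c$, and
$e([\Theta])=c$ otherwise.
\item If $e(\Theta^\sharp)<1$, then $c$ is prime, and $\Theta$ fails in $C/c$.
\item If $e(p_1),e(p_2),e(p_3)$ is a tight triple and $\Theta$ fails in $C$, then
$e(\Theta^\sharp)<1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $c$ be prime. If $x\le c$, then $x\to c=1$. If $x>c$, then $x\to c=c$: we have
$x\to c\ge c$ by integrality, and $x\to c>c$ would contradict $x(x\to c)\le c$.
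Since $\alpha\le\beta$ holds in $C/c$ iff $e(\alpha\to\beta)>c$, we obtain (i) by
induction on $\Theta$. The rest follows from (i) and Lemma~\ref{lem:prime}.
\end{proof}

We turn to the second step. Let $F$ be an integral chain. An \emph{extension of
$C$ by $F$} is a chain $D$ with a surjective homomorphism $D\to C$, preserving
all constants of $C$, such that the preimage of $1$ is (a copy of) the chain $F$.
Preimages of $a\in C$ are called \emph{lifts} of $a$. Note that $F$ is an upper
subset of $\{x\in D:x\le1\}$, and that $D$ is integral if $C$ is.

We build extensions by replacing the elements of $C$ with intervals.
Constructions of this kind are familiar from the standard completeness proof in
\cite{jm} and from Vetterlein's work on totally ordered monoids \cite{vet}. The
following criterion covers the cases we need.

\begin{Lem}\label{lem:lex}
Let $C$ be a chain, and $D$ a commutative monoid partitioned into \emph{fibres}
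$D_a$, $a\in C$, such that $1\in D_1$ and $D_aD_b\subseteq D_{ab}$. Assume that
each fibre is a linear order with a largest element, and that
\begin{enumerate}
\item for all $a,b\in C$, $x\in D_a$ and $z\in D_{ab}$, there is $y_0\in D_b$ such
that for $y\in D_b$, we have $xy\le z$ iff $y\le y_0$,
\item if $b<b'$ and $ab=ab'$, then every product in $D_aD_b$ is the least element
of $D_{ab}$.
\end{enumerate}
Order $D$ by placing $D_a$ below $D_b$ for $a<b$. Then $D$ is a chain, and the
projection $D\to C$ is a homomorphism. If $x\in D_a$, $z\in D_d$, and
$a(a\to d)<d$, then $x\to z$ is the largest element of $D_{a\to d}$.
\end{Lem}
\begin{proof}
Let $x\in D_a$, $z\in D_d$, $r=a\to d$, and $y\in D_b$. If $b>r$, then $ab>d$, so
$xy>z$. If $b<r$, then either $ab<d$, or $ab=ar=d$ and (ii) applies; in both cases
$xy\le z$. If $b=r$ and $ar<d$, then $xy<z$. The remaining case, $b=r$ and $ar=d$,
is covered by (i). Thus $\{y:xy\le z\}$ is a lower set with a largest element,
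and this element lies in $D_r$ and is as stated.
\end{proof}

Let $w,z_1,\dots,z_k$ be elements of a chain $C$, all different from $1$. Put
$b_0=1$, and $b_i=wz_i$ for $i\ge1$. We call $w,z_1,\dots,z_k$ a \emph{marking} if
$b_0,\dots,b_k$ are pairwise distinct, and
\[b_i\to b_i=1,\qquad w\to wb_i=b_i\qquad(1\le i\le k).\]
A marking in an $\IUL$-chain is \emph{involutive} if, in addition,
$\neg b_i\ne b_j$ for all $i,j\ge0$, and $\neg b_i\ne w$ for all $i\ge1$. For a
marking, each $b_i$ with $i\ge1$ is at once a product and a residuum, and the
formula
\[\ep(w,z)=(w\to w^2z)\to wz\]
has value $1$ at $w,z_i$. We now show that in an extension, these values can be
chosen arbitrarily and independently of each other.

\begin{Thm}\label{thm:ext}
Let $F$ be an integral chain with a least element, and $p_1,\dots,p_k\in F$. Let
$w,z_1,\dots,z_k$ be
\begin{enumerate}
\item a marking in an $\MTL$-chain $C$, or
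\item an involutive marking in an $\IUL$-chain $C$.
\end{enumerate}
There is an extension $D$ of $C$ by $F$, which is an $\MTL$-chain in case
\textup{(i)} and an $\IUL$-chain in case \textup{(ii)}, such that
\[\ep(\tilde w,\tilde z_i)=p_i\]
for all $1\le i\le k$ and all lifts $\tilde w,\tilde z_i$ of $w,z_i$.

If $C$ and $F$ are $n$-potent, $n\ge2$, then so is $D$. In case \textup{(i)}, if
$C$ is an $\SMTL$-chain and all $b_i$ are nonzero, then $D$ is an $\SMTL$-chain.
In case \textup{(ii)}, if $C$ is an $\IMTL$-chain, then so is $D$.
\end{Thm}
\begin{proof}
We treat both cases together; in case (i), everything that concerns the elements
$\neg b_i$ is to be omitted. Let $p_0$ be the least element of $F$, and
$I_i=\{m\in F:m\ge p_i\}$. For $0\le i\le k$, put
\[D_{b_i}=\{b_i\}\times I_i,\qquad D_{\neg b_i}=\{\neg b_i\}\times I_i,\]
where the first fibre has the order of $I_i$, and the second the reverse order.
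All other fibres are singletons. Call an element \emph{low} if it is the least
element of its fibre; the low elements of the displayed fibres are $\p{b_i,p_i}$
and $\p{\neg b_i,1}$. In case (ii), we have $b_i\cdot\neg b_i=\neg(b_i\to b_i)=f$.
We define a commutative multiplication by
\begin{align}
\p{1,t}\cdot\p{b_i,m}&=\p{b_i,tm\lor p_i},\label{eq:m1}\\
\p{1,t}\cdot\p{\neg b_i,m}&=\p{\neg b_i,t\to m},\label{eq:m2}\\
\p{b_i,t}\cdot\p{\neg b_i,m}&=\p{f,t\to m}\label{eq:m3}
\end{align}
for $0\le i\le k$, and by letting every other product of $x\in D_a$ and $y\in D_b$
be the low element of $D_{ab}$. For $i=0$, equations \eqref{eq:m2} and
\eqref{eq:m3} agree, and \eqref{eq:m1} is the multiplication of $F$. We identify
$D_1$ with $F$.

\begin{Cl}\label{cl:mon}
Any product with a low factor is low, and $D$ is a commutative monoid.
\end{Cl}
\begin{proof}
The first assertion follows from $p_0m\lor p_i=tp_i\lor p_i=p_i$ and
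$p_0\to m=p_i\to m=t\to1=1$, where $m\in I_i$ and $t\in F$. Clearly $\p{1,1}$ is a
unit.

If none of $x,y,z$ is in $D_1$, then $xy$ is low, or it is given by \eqref{eq:m3}
and lies in $D_f$. An element of $D_f$ has low products with all elements outside
$D_1$. Thus $(xy)z$ is low, and by symmetry so is $x(yz)$.

By commutativity, it remains to prove $(tx)y=t(xy)$ for $t\in F$ and $x,y\in D$.
If $xy$ is not given by \eqref{eq:m1}--\eqref{eq:m3}, both sides are low. If $x$ or
$y$ is in $F$, the identity says that \eqref{eq:m1} and \eqref{eq:m2} are actions
of the monoid $F$. This holds because $t(t'm\lor p_i)\lor p_i=tt'm\lor p_i$ and
$t\to(t'\to m)=tt'\to m$. If $xy$ is given by \eqref{eq:m3}, we use
\[(tm\lor p_i)\to m'=t\to(m\to m')=m\to(t\to m')\qquad(m,m'\in I_i).\qedhere\]
\end{proof}

\begin{Cl}
$D$ satisfies the assumptions of Lemma~\ref{lem:lex}.
\end{Cl}
\begin{proof}
All fibres have largest elements. If all products in $D_aD_b$ are low, both
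assumptions hold trivially for $a,b$. It thus suffices to consider the pairs of
fibres in \eqref{eq:m1}--\eqref{eq:m3}, in either order.

For \eqref{eq:m1} and $m'\in I_i$, the inequality $tm\lor p_i\le m'$ is equivalent
to $m\le t\to m'$, and also to $t\le m\to m'$. For \eqref{eq:m2} and
\eqref{eq:m3}, the product lies in a reversed fibre, so the relevant inequality is
$t\to m\ge m'$. It is equivalent to $t\le m'\to m$, and also to $m\ge tm'\lor p_i$,
which is an upper bound in the order of $D_{\neg b_i}$. Each of these bounds
belongs to the required fibre. This proves (i).

For (ii), it is enough to check that $a\to ab=b$ for the pairs in question, as then
there is no $b'>b$ with $ab'=ab$. This is clear for $a=1$. For $b=1$, it says
$a\to a=1$, which holds for $a=b_i$, and hence for $a=\neg b_i$. Finally, if
$\{a,b\}=\{b_i,\neg b_i\}$, then $a\to ab=\neg a=b$.
\end{proof}

Therefore $D$ is a bounded chain projecting onto $C$. In case (i), it is an
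$\MTL$-chain. In case (ii), interpret $f$ as the low element $\p{f,1}$. By
\eqref{eq:m3}, negation then exchanges $\p{b_i,m}$ and $\p{\neg b_i,m}$. It also
exchanges the singleton fibres over the remaining elements $a$ and $\neg a$, so $D$
is an $\IUL$-chain. If $C$ is an $\IMTL$-chain, then $D$ is integral and $\p{f,1}$
is its least element. In case (i), if all $b_i$ are nonzero, then $0$ has a unique
lift, which implies the assertion about $\SMTL$. If $x\in D_a$ and $a\ne1$, then
$x^2$ is low. For $n\ge2$, Claim~\ref{cl:mon} then shows that $x^n$ and $x^{n+1}$
are the low elements over $a^n$ and $a^{n+1}$, which gives the assertion about
$n$-potency.

It remains to evaluate $\ep$. Let $i\ge1$. Since $w,z_i\ne1$, and $b_i\ne f$ in case
(ii), the product $\tilde w\tilde z_i$ is the low element $\p{b_i,p_i}$. Since
$w,b_i\ne1$, and $w\ne\neg b_i$ in case (ii), the product $\tilde w\cdot\p{b_i,1}$ is
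low as well, hence at most $\tilde w^2\tilde z_i$. The element
$\tilde w\to\tilde w^2\tilde z_i$ is a lift of $w\to wb_i=b_i$, so it equals
$\p{b_i,1}$. Finally, $\p{b_i,1}\to\p{b_i,p_i}$ is a lift of $b_i\to b_i=1$, and by
\eqref{eq:m1} it equals $p_i$.
\end{proof}

The next example shows the admissibility argument in its simplest form.

\begin{Exm}
The rule $\ep(w,z)/w\lor z$ is admissible in $\MTL$. Suppose that $\sigma$ unifies
the premise, while $\sigma(w\lor z)$ is refuted by a valuation $e$ in an
$\MTL$-chain $C$. Then $e(\sigma(w)),e(\sigma(z))$ is a marking. Apply
Theorem~\ref{thm:ext} with $F$ the two-element chain and $p_1<1$, and lift the
value of each variable to $D$ in any way. The resulting valuation gives
$\sigma(\ep(w,z))$ the value $p_1$, a contradiction. The rule is not derivable, as
witnessed by $w=z=9/10$ in the standard $\mathit{MV}$-algebra.
\end{Exm}

The chains in Theorem~\ref{thm:ext} are in general far from cancellative. For
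$\WCMTL$ and $\PMTL$ we need a variant with unbounded fibres. A
\emph{cancellative marking} in an integral chain is a sequence
$w,z_0,\dots,z_k,z'_0,\dots,z'_k$ such that the elements $b_i=w\to z_i$ and
$d_i=w\to z'_i$ satisfy
\begin{gather*}
wb_i<z_i,\qquad wd_i<z'_i,\qquad d_i=b_i^2\qquad(0\le i\le k),\\
w<d_k<\dots<d_0<b_k<\dots<b_0<1.
\end{gather*}
The role of $\ep$ is taken over by the formulas
\[\ep'_i=\delta_0\to\delta_i,\qquad\text{where }\delta_i=(w\to z'_i)\to(w\to z_i)^2.\]

\begin{Thm}\label{thm:canc}
Let $F$ be an additive chain, $p_1,\dots,p_k\in F$, and let $C$ be a
$\WCMTL$-chain with a cancellative marking. There is a $\WCMTL$-chain $D$ extending
$C$ by $F$ such that $\ep'_i$ has value $p_i$ at every lift of the marking, for
$1\le i\le k$. If $C$ is a $\PMTL$-chain, then so is $D$.
\end{Thm}
\begin{proof}
Let $F$ be given by $S\subseteq G$. Let $p_0$ be the neutral element of $G$, and
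$\lambda=p_1+\dots+p_k\in S$. For $a\in C\smallsetminus\{0,1\}$, put
$t_a=2\lambda-p_i$ if $a=d_i$, and $t_a=2\lambda$ otherwise. Then
$\lambda\preceq t_a\preceq2\lambda$. We let $D_0$ be a singleton, and
\[D_1=\{1\}\times S,\qquad D_a=\{a\}\times\{g\in G:g\succeq t_a\}\quad(0<a<1),\]
ordered by the reverse of $\preceq$. The element of $D_0$ is absorbing, and
$\p{a,g}\cdot\p{b,g'}$ is $\p{ab,g+g'}$ if $ab\ne0$, and the element of $D_0$
otherwise. This is well defined, because $S$ consists of nonnegative elements, and
$t_a+t_b\succeq2\lambda\succeq t_{ab}$ when $a,b<1$ and $ab\ne0$. Thus $D$ is a
commutative monoid.

We check the assumptions of Lemma~\ref{lem:lex}. Both are trivial if $ab=0$. Let
$ab\ne0$. Then (ii) is vacuous, as $C$ is a $\WCMTL$-chain. For (i), we have
$\p{a,g}\cdot\p{b,y}\le\p{ab,g'}$ iff $y\succeq g'-g$. The $\preceq$-least such $y$
available in $D_b$ is $\cl{g'-g}$ if $b=1$, and the $\preceq$-maximum of $t_b$ and
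$g'-g$ otherwise. Hence $D$ is an $\MTL$-chain extending $C$ by $F$. If
$xy=xz\ne0$ in $D$, then $y$ and $z$ lie in the same fibre, and cancellation in $G$
gives $y=z$. Since $0$ has a unique lift, $D$ is an $\SMTL$-chain if $C$ is.

By the last assertion of Lemma~\ref{lem:lex}, the values of $w\to z_i$ and
$w\to z'_i$ at any lift of the marking are $\p{b_i,2\lambda}$ and
$\p{d_i,2\lambda-p_i}$. The square of the former is $\p{d_i,4\lambda}$. Thus the
value of $\delta_i$ is $\cl{2\lambda+p_i}=2\lambda+p_i\in F$, and the value of
$\ep'_i$ is $\cl{p_i}=p_i$.
\end{proof}

\section{Undecidability}\label{sec:undec}

We will reduce from a binary version of the domino problem. A \emph{pattern set} is
a set $T$ of binary $m\times m$ matrices, for some $m$. We identify a relation
$R\subseteq\omega^2$ with its characteristic function, and call the matrix
$(R(i+i',j+j'))_{i',j'<m}$ its \emph{window} at $\p{i,j}$. The relation
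\emph{avoids} $T$ if none of its windows is in $T$, and $T$ is \emph{avoidable} if
such a relation exists.

\begin{Lem}\label{lem:domino}
Avoidability of pattern sets is $\Pi^0_1$-hard. If $T$ is not avoidable, there is
$N$ such that every $R\subseteq\omega^2$ has a window from $T$ at some $\p{i,j}$
with $i,j<N$.
\end{Lem}
\begin{proof}
The second assertion holds by compactness of $2^{\omega\times\omega}$. By Berger's
theorem \cite{berger}, it is $\Pi^0_1$-hard to decide whether a finite set of Wang
tiles tiles the plane, or equivalently (by compactness) the quadrant. Given tiles
numbered $1,\dots,r$, encode tile $j$ by the horizontal word $110^j10^{r+1-j}$ of
length $r+4$. We impose two requirements. First, among any $r+4$ consecutive
positions of a row, one begins an occurrence of $11$. Second, every occurrence of
$11$ begins a code word, and the code words of matching tiles stand immediately to
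its right and directly above it. Both requirements can be checked in windows of
size $2r+8$. The code of a tiling satisfies them, and in any relation satisfying
them, the quadrant starting at an occurrence of $11$ encodes a tiling.
\end{proof}

We represent relations in chains with seven parameters
$\vec p=\p{p_1,\dots,p_7}$. The first three are the variables of $\kappa$ and
$\pi$, and we write $h,a,u,v$ for the last four. An element $x$ is \emph{regular}
if it satisfies the condition
\[\Reg(x):\quad\kappa h<x<h.\]
Suppose we are given a positive formula $s(x)$ and a condition $\rho(x,y)$, both
of which may involve $\vec p$. An \emph{$R$-grid} for $s,\rho$ is an integral chain
$F$ with elements $\vec p$ such that
\begin{itemize}
\item $p_1,p_2,p_3$ is a tight triple,
\item the regular elements of $F$ are exactly the elements $a_i=s^i(a)$,
$i\in\omega$, where $s^i$ is the $i$th iterate of $s$,
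\item $\rho(a_i,a_j)$ holds iff $\p{i,j}\in R$.
\end{itemize}

\begin{Lem}\label{lem:grid}
\ \begin{enumerate}
\item There are $s,\rho$ for which every $R\subseteq\omega^2$ has a $2$-potent
$R$-grid with a least element.
\item There are $s,\rho$ for which every $R\subseteq\omega^2$ has an additive
$R$-grid.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Let $s(x)=(x\to u)\to v$, and let $\rho(x,y)$ be
\[(x\to u)\,y\le(s(x)\to u)\,s(y).\]
Given $R$, choose rationals $g(i,j)\in(i+j-1,i+j)$ for $i\in\mathbb Z$,
$j\in\omega$, so that
\begin{equation}\label{eq:g}
g(-i,j)\le g(-i-1,j+1)\iff\p{i,j}\in R\qquad(i,j\in\omega).
\end{equation}
This can be done by recursion on $j$: each value has to be compared with at most
one earlier value, which lies in the same open interval.

The chain $F$ has elements
\[o<\hat r\ (r\in\mathbb Q)<\mu<a_j\ (j\in\omega)<h<\nu<d_i\ (i\in\mathbb Z)<c<1,\]
where each of the three families is ordered by its index. Call the elements of
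$[\nu,c]$ \emph{upper}, and the elements of $[o,h]$ \emph{lower}. Multiplication is
commutative with unit $1$. The product of two upper elements is $\nu$, and the
product of two lower elements is $o$. For $y$ upper and $x$ lower, we put
\[yx=\begin{cases}
o&\text{if }y=\nu\text{ or }x\le\mu,\\
\widehat{g(i,j)}&\text{if }y=d_i\text{ and }x=a_j,\\
\mu&\text{otherwise.}
\end{cases}\]
Multiplication is monotone, as $g$ is increasing in both arguments. It is
associative and $2$-potent, since a product of three elements below $1$ is $\nu$ if
all of them are upper, and $o$ otherwise.

For residuation, we need that each lower set $X=\{y:xy\le z\}$ has a largest
element. We may assume $x<1$, so that $\mu\in X$. A lower set containing $\mu$ has
a largest element unless it is $\{y:y<h\}$ or $\{y:y<c\}$. These two cases are
impossible, because $xh=\sup_jxa_j$ and $xc=\sup_ixd_i$ for every $x<1$. Indeed,
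$g$ is unbounded above in each argument, and the products not given by $g$ do not
depend on the index.

Thus $F$ is a chain with coatom $c$, and $\p{p_1,p_2,p_3}=\p{d_2,d_1,d_0}$ is a
tight triple. Since $ch=\mu$, the regular elements are the $a_j$. Put $a=a_0$,
$u=\hat0$, and $v=\hat1$. Then $a_j\to u=d_{-j}$ and $d_{-j}\to v=a_{j+1}$, so
$s(a_j)=a_{j+1}$, and $\rho(a_i,a_j)$ is the left-hand side of \eqref{eq:g}.

(ii): Let $s(x)=u\to vx$, and let $\rho(x,y)$ be $vx^2y\le u\,s(x^2y)$. Take
$G=\mathbb Z^2$ with the lexicographic order, $c=\p{1,0}$, and
$a_i=\p{1,4^{i+1}}$. Let $S\subseteq\omega^2$ consist of
\begin{itemize}
\item $\p{0,0}$, $c$, and $a_i$ for $i\in\omega$,
\item $\p{2,2n}$ and $\p{3,2n}$ for $n\in\omega$,
\item $2a_i+a_j+\p{0,1}$ for $\p{i,j}\in R$,
\item $\p{l,n}$ for $l\ge4$ and $n\in\omega$.
\end{itemize}
This set is well ordered and cofinal. It is a submonoid, as a sum of two nonzero
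elements with first coordinate $2$ or $3$ has an even second coordinate. In the
additive chain given by $S$, the coatom is $c$, and $a_0,a_1,a_2$ is a tight triple.
With $h=c$, the regular elements are those strictly between $\p{1,0}$ and
$\p{2,0}$, that is, the $a_i$. Put $a=a_0$, $u=\p{4,0}$, and $v=\p{4,1}$. Then
$s(x)=\cl{x+\p{0,1}}$, so $s(a_i)=a_{i+1}$, and $\rho(a_i,a_j)$ holds iff
$2a_i+a_j+\p{0,1}\in S$. This is equivalent to $\p{i,j}\in R$, since $i$ and $j$
can be read off the binary expansion of $2\cdot4^{i+1}+4^{j+1}$.
\end{proof}

Fix one of the two pairs $s,\rho$. For a pattern set $T$, let $\Def_T(\vec p,x,y)$
be the condition stating that there is a defect of one of the following kinds:
\begin{itemize}
\item $a$ is not regular;
\item $x$ is regular, and $s(x)$ is not;
\item $x$ and $y$ are regular, and the matrix of truth values of
$\rho(s^i(x),s^j(y))$, $i,j<m$, is in $T$.
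\end{itemize}
The positive formula $\chi_T(\vec p,x,y)=\Def_T^\sharp$ is computable from $T$. When
$T$ is not avoidable, we unify $\chi_T$ by selecting the first defect from a finite
list of candidates. This way of merging finitely many instances into one goes back
to unification in discriminator varieties \cite{burris}, and is also used in
\cite{wz,paw}. Here the case distinction is supplied by Lemma~\ref{lem:cond}.

\begin{Lem}\label{lem:chi}
\ \begin{enumerate}
\item If $T$ is not avoidable, there are positive formulas $\xi(\vec p)$ and
$\eta(\vec p)$ such that $\chi_T(\vec p,\xi,\eta)$ is identically $1$ in all integral
chains.
\item Let $R$ avoid $T$, and let $F,\vec p$ be an $R$-grid. If $F$ is a subalgebra
and an upper subset of an integral chain $D$, then $\chi_T(\vec p,x,y)<1$ for all
$x,y\in D$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Take $N$ from Lemma~\ref{lem:domino}, and list the pairs of formulas
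$\p{s^i(a),s^j(a)}$, $i,j<N$, as $\p{\xi_l,\eta_l}$, $l<N^2$. Let $\Theta_l$ be the
conjunction of $\Reg(\xi_l)$, $\Reg(\eta_l)$, and $\Def_T(\vec p,\xi_l,\eta_l)$.

In any integral chain, if $a$ is regular, then some $\Theta_l$ holds. Indeed, if
$s^i(a)$ is regular for all $i<N$, we apply the choice of $N$ to the relation
$\{\p{i,j}:\rho(s^i(a),s^j(a))\}$. Otherwise there is $i<N$ such that $s^i(a)$ is
regular and $s^{i+1}(a)$ is not, and we take the pair $\p{s^i(a),a}$.

Let $\Theta'_l$ be the condition that $l$ is the least index for which $\Theta_l$
holds, and put
\[\xi=\bigvee_l[\Theta'_l]\cdot(\xi_l\land h),\qquad
  \eta=\bigvee_l[\Theta'_l]\cdot(\eta_l\land h).\]
Suppose that $\chi_T(\vec p,\xi,\eta)<1$ under some valuation in an integral chain
$C$. By Lemma~\ref{lem:cond}, the value $c$ of $\kappa$ is prime, and
$\Def_T(\vec p,\xi,\eta)$ fails in $C/c$. We now compute in $C/c$. There $a$ is
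regular, so $\Theta'_l$ holds for exactly one $l$. By Lemma~\ref{lem:cond}~(i), the
$l$th disjunct of $\xi$ equals $\xi_l\land h=\xi_l$, while all the other disjuncts
are at most $\kappa h<\xi_l$. Thus $\xi=\xi_l$, and likewise $\eta=\eta_l$. Then
$\Theta_l$ implies $\Def_T(\vec p,\xi,\eta)$, a contradiction.

(ii): The triple $p_1,p_2,p_3$ is tight in $D$ as well. A regular element of $D$ is
above $\kappa h\in F$, so it belongs to $F$, and it is one of the $a_i$. As all the
$a_i$ are regular and $R$ avoids $T$, the condition $\Def_T(\vec p,x,y)$ fails for
all $x,y\in D$. Now use Lemma~\ref{lem:cond}~(iii).
\end{proof}

Lemma~\ref{lem:chi} would finish the proof if substitutions were not allowed to
change $\vec p$. We remove this restriction using the results of
Section~\ref{sec:adm}.

\begin{Thm}\label{thm:main}
Let $L$ be one of the logics $\MTL$, $\IMTL$, $\SMTL$, $\WCMTL$, $\PMTL$, or one of
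$\MTL_n$, $\IMTL_n$, $\SMTL_n$ with $n\ge2$. Then admissibility in $L$ is
$\Pi^0_1$-hard, hence undecidable. This holds even for rules $\fii/\psi$ in a fixed
finite set of variables, where $\fii,\psi$ are positive and $\psi$ is fixed.
\end{Thm}
\begin{proof}
We refer to $\WCMTL$ and $\PMTL$ as the \emph{cancellative case}, and to the other
logics as the \emph{ordinary case}. In each case we specify a tuple of variables
$\vec z$, a condition $\Mark(\vec z)$, and a tuple $\vec\ep(\vec z)$ of seven positive
formulas.

In the ordinary case, we take $s,\rho$ from Lemma~\ref{lem:grid}~(i). The variables
$\vec z$ are $w,z_0,\dots,z_7$, and $\vec\ep$ consists of $\ep(w,z_i)$, $1\le i\le7$.
Writing $b_i=wz_i$, we let $\Mark$ be the conjunction of
\[w<1,\quad z_0<b_1^2,\quad b_1<\dots<b_7,\quad z_i<1,\quad w\to wb_i=b_i
  \qquad(1\le i\le7).\]
If $\Mark$ holds in an $\MTL$-chain, then $w,z_1,\dots,z_7$ is a marking, and
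$b_ib_j>0$ for $1\le i,j\le7$. In an $\IMTL$-chain, it follows that
\[0<\neg b_7<\dots<\neg b_1<b_1<\dots<b_7\le w<1,\]
so the marking is involutive.

In the cancellative case, we take $s,\rho$ from Lemma~\ref{lem:grid}~(ii). The
condition $\Mark$ says that $\vec z$ is a cancellative marking with $k=7$, and
$\vec\ep$ consists of $\ep'_1,\dots,\ep'_7$.

We put
\[\fii_T=\chi_T(\vec\ep(\vec z),x,y),\qquad\psi=(\text{not }\Mark)^\sharp,\]
where in $\psi$ we rename $p_1,p_2,p_3$ to fresh variables $q_1,q_2,q_3$.

\begin{Cl}\label{cl:psi}
$\psi$ is not a theorem of $L$.
\end{Cl}
\begin{proof}
By Lemma~\ref{lem:cond}~(iii), it suffices to find an $L$-chain that has a tight
triple and a tuple satisfying $\Mark$.

In the ordinary case, let $A$ be the finite chain
\[0=z_0<z_1<\dots<z_7<q_3<q_2<q_1<1,\]
where $q_iq_j=q_3$, and all other products are minima. It is a $2$-potent
$\SMTL$-chain, the triple $q_1,q_2,q_3$ is tight, and $\Mark$ holds with $w=q_1$. For
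the involutive logics, we use a $2$-potent $\IMTL$-chain containing $A$ as an upper
subset and a subalgebra in the positive language. Such a chain is provided by
Theorem~\ref{thm:ext}~(ii) with $k=0$, $F=A$, and $C$ the two-element chain. (It is
Jenei's disconnected rotation of $A$ \cite{jenei}.)

In the cancellative case, let $S\subseteq\omega$ consist of all even numbers and all
numbers from $62$ on. Adding a new absorbing least element to the additive chain
given by $S$ yields a $\PMTL$-chain. Its coatom is $2$, and $62,63,64$ is a tight
triple. The numbers $w=62$, $z_i=77+2i$, $z'_i=93+4i$ form a cancellative marking,
with $b_i=16+2i$ and $d_i=32+4i$.
\end{proof}

\begin{Cl}\label{cl:no}
If $T$ is not avoidable, then $\fii_T/\psi$ is not admissible in $L$.
\end{Cl}
\begin{proof}
Take $\xi,\eta$ from Lemma~\ref{lem:chi}~(i). Let $\sigma(x)=\xi(\vec\ep(\vec z))$ and
$\sigma(y)=\eta(\vec\ep(\vec z))$, and let $\sigma$ fix all other variables. Then
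$\sigma(\fii_T)$ is a theorem, whereas $\sigma(\psi)=\psi$ is not, by
Claim~\ref{cl:psi}.
\end{proof}

\begin{Cl}
If $T$ is avoidable, then $\fii_T/\psi$ is admissible in $L$.
\end{Cl}
\begin{proof}
Let $R$ avoid $T$, and let $F,\vec p$ be the $R$-grid from Lemma~\ref{lem:grid}. Let
$\sigma$ be any substitution such that $\sigma(\psi)$ is refuted in an $L$-chain. By
Lemma~\ref{lem:cond}~(ii), this chain has a quotient $C$ with a valuation $e$ such
that $e(\sigma(\vec z))$ satisfies $\Mark$. The quotient is again an $L$-chain.

Apply Theorem~\ref{thm:canc} in the cancellative case, Theorem~\ref{thm:ext}~(ii) for
$\IMTL$ and $\IMTL_n$, and Theorem~\ref{thm:ext}~(i) for the remaining logics. In
the ordinary case, note that $F$ is $n$-potent for all $n\ge2$. We obtain an
$L$-chain $D$ extending $C$ by $F$, in which $\vec\ep$ has value $\vec p$ at every lift
of $e(\sigma(\vec z))$.

Define a valuation $\tilde e$ in $D$ by choosing a lift of the value of each
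variable under $e$. Since the projection is a homomorphism,
$\tilde e(\sigma(\vec z))$ is a lift of $e(\sigma(\vec z))$. Consequently,
\[\tilde e(\sigma(\fii_T))=\chi_T\bigl(\vec p,\tilde e(\sigma(x)),\tilde e(\sigma(y))\bigr)<1\]
by Lemma~\ref{lem:chi}~(ii), and $\sigma$ is not a unifier of $\fii_T$.
\end{proof}

Thus $T\mapsto\fii_T/\psi$ is a computable reduction of avoidability to
admissibility in $L$, and Lemma~\ref{lem:domino} completes the proof.
\end{proof}

\begin{Cor}\label{cor:three}
Admissibility in $\MTL$, $\IMTL$, $\SMTL$, and $\PMTL$ is $\Pi^0_1$-complete. For
$\MTL$, this holds already for rules in three variables with a fixed conclusion in
one variable.
\end{Cor}
\begin{proof}
The upper bound was noted in Section~\ref{sec:prelim}. For $\MTL$, apply to
$\fii_T/\psi$ the substitution $\tau$ that sends $z_0$ to $0$, $z_i$ to $w^{8-i}$ for
$1\le i\le7$, and $q_1,q_2,q_3$ to $w,\neg(w^{15}),w^2$. The resulting rule has
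variables $w,x,y$, and its conclusion involves only $w$. If $T$ is avoidable, it is
an instance of an admissible rule, hence admissible.

For the converse, the proof of Claim~\ref{cl:no} in Theorem~\ref{thm:main} applies
once we know that $\tau(\psi)$ is not a theorem. Consider the $\MTL$-chain on the set
of integers $\{0,2,3,\dots,33\}$, with the reverse order and addition truncated at
$33$. At $w=2$, the formulas $\tau(q_i)$ evaluate to the tight triple $2,3,4$.
Moreover, $\tau(z_0)$ evaluates to $33$ and $\tau(b_i)$ to $18-2i$, so $\Mark$ holds.
Thus $\tau(\psi)$ is refuted.
\end{proof}

\begin{Cor}
Let $L$ be $\MTL$, $\IMTL$, or $\SMTL$, and $n\ge1$. Admissibility in $L_n$ is
decidable if and only if $n=1$.
\end{Cor}
\begin{proof}
$L_1$ is G\"odel logic or classical logic. Both have decidable consequence
relations and are structurally complete \cite{dw}. For $n\ge2$, use
Theorem~\ref{thm:main}.
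\end{proof}

In uninorm logics, a marking can be named by variable-free formulas, and we do not
need the conclusion of the rule at all.

\begin{Thm}\label{thm:ul}
Let $L$ be any logic whose theorems include those of $\UL$ and are included in those
of $\IUL$. Then unifiability in $L$ is $\Sigma^0_1$-hard, even for formulas in two
variables. Hence admissibility in $L$ is $\Pi^0_1$-hard.
\end{Thm}
\begin{proof}
For a chain $D$, the set $D^-=\{x\in D:x\le1\}$ is an integral chain with residuum
$(x\to y)\land1$. Given a positive formula $\alpha$, form $\alpha^-$ by conjoining $1$
to every variable and every implication in $\alpha$. The value of $\alpha^-$ at
$\vec x$ in $D$ is the value of $\alpha$ at $\vec x\land1$ in $D^-$. Take $s,\rho$ from
Lemma~\ref{lem:grid}~(i), let $\vec\gamma$ consist of the variable-free formulas
$\ep(f,f^i)$, $1\le i\le7$, and put
\[\fii_T(x,y)=\chi_T^-(\vec\gamma,x,y).\]
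If $T$ is not avoidable, Lemma~\ref{lem:chi}~(i) shows that
$\fii_T(\xi^-(\vec\gamma),\eta^-(\vec\gamma))$ is a theorem of $\UL$.

Assume that $R$ avoids $T$, and let $F,\vec p$ be the $R$-grid from
Lemma~\ref{lem:grid}~(i). Let $C$ be $\mathbb Z\cup\{\pm\infty\}$ with its usual order
and with addition as the monoid operation, where $-\infty+\infty=-\infty$. With
$f=-1$, it is an $\IUL$-chain. The values $w=-1$ and $z_i=-i$ of the formulas $f$ and
$f^i$, $1\le i\le7$, form an involutive marking, as $b_i=-i-1$ and $\neg b_i=i$ for
$i\ge1$. Let $D$ be the $\IUL$-chain given by Theorem~\ref{thm:ext}~(ii). The values
of $f$ and $f^i$ in $D$ lift this marking, so $\vec\gamma$ evaluates to $\vec p$.
Lemma~\ref{lem:chi}~(ii), applied to $D^-$, gives $\fii_T(x,y)<1$ for all $x,y\in D$.
Hence no instance of $\fii_T$ is a theorem of $\IUL$.

Thus $\fii_T$ is unifiable in $L$ iff $T$ is not avoidable, and $\fii_T/\bot$ is
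admissible iff $T$ is avoidable.
\end{proof}

\begin{Cor}
Neither $\UL$, nor $\IUL$, nor any of the logics in Theorem~\ref{thm:main} has a
recursively enumerable basis of admissible rules.
\end{Cor}
\begin{proof}
These logics are finitely axiomatized, so such a basis would make admissibility
recursively enumerable. No $\Pi^0_1$-hard set is recursively enumerable.
\end{proof}

\begin{Rem}
The rules and the refuting substitutions in Theorem~\ref{thm:main} are positive, so
the theorem also holds for the positive fragments of the logics. In
Corollary~\ref{cor:three}, the refuting substitutions use only the variable $w$.
Hence the quasi-equational theory of the free $\MTL$-algebra on any nonzero number of
generators is undecidable. For free $\mathit{MV}$-algebras, even the universal theory
is in $\mathrm{PSPACE}$ \cite{ej:lukadm}.
\end{Rem}

\section{Conclusion}\label{sec:concl}

The admissible rules of $\MTL$ and of its standard extensions considered here admit
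neither a decision procedure nor an effective axiomatization. The results of
\cite{ej:lukadm,ej:lukbas,ej:lukcxt} on $\luk$ thus depend on divisibility in an
essential way. Removing this one axiom turns $\luk$ into $\IMTL$, and raises the
complexity of admissibility from $\mathrm{PSPACE}$-complete to $\Pi^0_1$-complete.
Likewise, it turns the structurally complete product logic into $\PMTL$.

Several questions remain. We do not know whether admissibility in $\MTL$ is decidable
for rules in one or two variables, or in the implicational fragment. Our proof also
uses commutativity when it passes to the quotient by a prime element, since filters
of noncommutative chains need not determine congruences. It would be interesting to
extend Theorem~\ref{thm:main} to the noncommutative versions of these logics.

\end{document}
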